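\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Planar phases and symmetry breaking in stable tensor models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, without perturbation theory, the double scaling limit of a class of melonic tensor integrals of any rank $D\ge3$, with interactions in any number of colors. The limit is a planar multi-trace matrix model. We use this to solve a convergent model which is symmetric under permutations of the colors. At fixed coupling its $U(N)^D$ symmetry breaks spontaneously. In double scaling it has a third order transition between a one-cut phase (planar surfaces) and a two-cut phase (planar nodal surfaces), and we compute the free energy, the spectra and the filling fractions. We also show that every stable polynomial one-matrix model is the double scaling limit of a convergent color symmetric tensor model.
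\end{abstract}

\section{Introduction}

The Feynman graphs of a tensor model of rank $D$ are dual to $D$-dimensional triangulations \cite{review,uncoloring}. At large $N$ the melonic graphs dominate, and their continuum limit is a branched polymer \cite{melbp}. One way to look for other geometries is double scaling, in which the coupling approaches its critical value as $N$ grows. For the color symmetric melonic models studied in \cite{DGR,BGRT} and $D<6$, this selects the cherry trees, again a tree-like family.

Benedetti and Gurau \cite{BG} found a different behavior in the quartic model with a single interaction. There, as in \cite{DG}, the critical point is associated with a breaking of the unitary symmetry. In double scaling, planar trivalent graphs dominate on one side of it, and planar nodal surfaces dominate around the $U(N_+)\times U(N_-)$ vacua on the other side. Their argument compares the amplitudes of individual graphs. The action is unbounded below, the broken vacua are complex, $N_+$ is left undetermined, and the sums over graphs are not evaluated. The lack of color symmetry is presented as the feature which sets the model apart.

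With one interacting color the tensor is a rectangular matrix, and planar limits of such models go back to \cite{MP,toy}. Planar regimes have also been obtained from enhanced non-melonic interactions \cite{BDR} and from multiple scalings of multi-matrix models \cite{BCTV}. With several interacting colors, effective matrix models are known as formal expansions around the symmetric vacuum \cite{NDE,BD,BDub}. Large $N$ saddles with broken symmetry have been found in tensor field theories \cite{BDel,BC}. To our knowledge, neither a planar double scaling limit nor a symmetry breaking transition has been proved for a convergent tensor integral in which all the colors interact.

The main result of this paper is such a proof. Theorem~\ref{thm:eff} reduces the double scaling limit of a general class of tensor integrals to the variational problem of a planar matrix model. It leads to the following improvements on \cite{BG}.
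\begin{itemize}
\item The transition from planar to nodal surfaces takes place in a color symmetric model with a \emph{positive, normalizable} measure. We solve both phases. The transition is of third order and $N_\pm/N\to1/2$ (Theorem~\ref{thm:ds}).
\item At fixed coupling the breaking is spontaneous in the strict sense: an arbitrarily weak source selects a vacuum (Theorem~\ref{thm:ssb}).
\item The planar trivalent phase of \cite{BG} is the limit of an actual integral, restricted to the metastable well. It persists in the color symmetric quartic model once a double trace term is added (Corollary~\ref{cor:quartic}).
\item Every stable polynomial one-matrix model, including the multi-cut and multicritical ones, is a double scaling limit (Corollary~\ref{cor:univ}).
\end{itemize}

The difficulty is that the action is of order $N^D$, while the planar free energy is of order $N^2$. We therefore need the joint law of the marginals of the tensor up to a factor $e^{o(N^2)}$, far from their typical values. For one marginal this law is the explicit Wishart density, whose large deviations are well studied \cite{NMV,Wak}. For several marginals, \cite{CDKW} treats fixed $N$ and \cite{DLN} treats typical behavior. Our estimate averages Cram\'er's change of measure over the tilting parameter, a device familiar in fixed dimension from Bayesian asymptotics \cite{CB}. Here the parameter has of order $N^2$ components.

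The geometric statements below concern generating functions. We do not prove metric convergence to the Brownian sphere, and we do not analyze the complex vacua of the unstable action of \cite{BG}.

Section~\ref{sec:model} defines the models and Section~\ref{sec:vacua} finds their vacua. In Section~\ref{sec:int} we integrate out the tensor, and in Section~\ref{sec:eff} we derive the effective theory. Section~\ref{sec:phases} describes the phases.

\section{The model}\label{sec:model}

Let $T\in(\mathbb C^N)^{\otimes D}$ with $D\ge3$, and set
\[
n=N^D,\qquad \delta_0=N^{-(D-2)/2},\qquad\text{so that } n\delta_0^2=N^2 .
\]
Let $\PP_0$ be the Gaussian probability measure with weight $e^{-N^{D-1}\bar T\cdot T}$. The \emph{marginal} of color $c$ is the $N\times N$ matrix $W_c$ obtained by contracting $T$ with $\bar T$ on all indices but the $c$-th. The $\Tr W_c^l$ are the cyclic melonic invariants, and $l=2$ is the quartic interaction of \cite{BG}. With $\tr=N^{-1}\Tr$, put
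\[
Y_c=W_c-1,\qquad y=\tr Y_c=\bar T\cdot T/N-1 .
\]
An action $S$, depending on $Y_1,\dots,Y_k$ for some $1\le k\le D$, defines
\[
Z=\EE_0\,e^{-nS},\qquad d\PP=Z^{-1}e^{-nS}\,d\PP_0 .
\]
The prefactor $n$ gives $\Tr W_c^l$ its usual scaling $N^{D-1}$, and the double trace $(\bar T\cdot T)^2$ its usual scaling $N^{D-2}$.

Our main example has $k=D$ and
\begin{equation}\label{eq:model}
S_\epsilon=\sum_{c=1}^D\tr V(Y_c)+\frac D2\,y^2,\qquad
V(x)=-\frac{1-\epsilon}{2}x^2+\frac{x^3}{3}+\frac{\beta-1}{4}x^4 .
\end{equation}
Here $\beta\ge\beta_0$ is fixed, where the constant $\beta_0\ge D$ is chosen in Section~\ref{sec:eff} and depends only on $D$. This action is a polynomial of degree eight in the tensor. It is bounded below, and invariant under $U(N)^D$ and under permutations of the colors.

It is convenient to assemble the marginals into one operator on $(\mathbb C^N)^{\otimes D}$. Let $\tau$ be the normalized trace on this space, $\|K\|_p=\tau(|K|^p)^{1/p}$, and $\|K\|$ the operator norm. Let $\fh$ be the Euclidean space of sums $\sum_{c\le k}K_c$, with $K_c$ Hermitian and acting on the $c$-th factor. Its dimension is $d=k(N^2-1)+1$. The orthogonal projection onto $\fh$ is
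\[
\Pi=\sum_{c\le k}\mathsf E_c-(k-1)\tau ,
\]
where $\mathsf E_c$ is the normalized partial trace over all factors but the $c$-th. Each $\mathsf E_c$ is a contraction in every $p$-norm, so $\|\Pi K\|_p\le2D\|K\|_p$.

Under $\PP_0$ the vector $\xi=N^{(D-1)/2}T$ is a standard complex Gaussian, and
\[
Y:=\Pi(\xi\xi^\dagger)-1=\sum_{c\le k}Y_c-(k-1)y .
\]
For every $X\in\fh$ we write $X_c=\mathsf E_cX$. Then $\|X_c\|_p\le\|X\|_p\le2\sum_c\|X_c\|_p$. We denote by $\mu_X$ the $k$-tuple of spectral measures of the $X_c$. They have a common mean $\bar x=\tau X$. Throughout, $C$ and $c_0$ are positive constants independent of $N$, and $N$ is large.

\section{Vacua of the theory}\label{sec:vacua}

For $H\in\fh$ with $\|H\|<1$, let $\PP_H$ be the Gaussian law under which $\xi$ has covariance $(1+H)^{-1}$. Then
\begin{equation}\label{eq:tilt}
L_H(Y):=\frac{d\PP_H}{d\PP_0}=e^{-n[\Lambda(H)+\tau(HY)]},\qquad \Lambda(H)=\tau\big(H-\log(1+H)\big).
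\end{equation}
The mean of $Y$ under $\PP_H$ is $G(H)=\Pi(1+H)^{-1}-1=-\nabla\Lambda(H)$. The Hessian of $\Lambda$ is
\begin{equation}\label{eq:hess}
\Lambda''(H)[K,K]=\tau\big((1+H)^{-1}K(1+H)^{-1}K\big),
\end{equation}
so its eigenvalues lie between $(1+\|H\|)^{-2}$ and $(1-\|H\|)^{-2}$. The cost of producing a given value of $Y$ is the Legendre transform
\[
I(Y)=\sup_{\|H\|<1}\big[-\Lambda(H)-\tau(HY)\big],
\]
and the vacua are the minima of $S+I$. We need a Taylor expansion of $I$, and also a substitute for it which tolerates a few large eigenvalues.

\begin{lemma}\label{lem:rate}
There is $\eta\in(0,1/8)$, depending only on $D$, with the following properties.
\begin{enumerate}
\item For $\|Y\|\le\eta$ the supremum is attained at a point $H(Y)$ with $G(H(Y))=Y$ and $\|H(Y)\|\le2\|Y\|$. Moreover $I=\sum_{l\ge2}I^{(l)}$, where $I^{(l)}$ is a homogeneous polynomial of degree $l$ in $Y$. It is a polynomial in the moments $\tr Y_c^i$, with coefficients independent of $N$. We put $I_m=\sum_{l\le m}I^{(l)}$.
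\item There is a continuous map $\hat H:\fh\to\fh$ with
\begin{equation}\label{eq:Hhat}
\|\hat H(Y)\|\le\tfrac14,\qquad\|\hat H(Y)\|_2\le C\|Y\|_2,\qquad\|\hat H(Y)+Y\|_2\le C\|Y\|_3^{3/2},
\end{equation}
such that $\hat I(Y):=-\Lambda(\hat H(Y))-\tau(\hat H(Y)Y)$ equals $I(Y)$ for $\|Y\|\le\eta/2D$. For each $m\ge3$ there is a constant $C_m$, depending only on $D$ and $m$, such that for all $Y\in\fh$
\begin{equation}\label{eq:rem}
|\hat I(Y)-I_m(Y)|\le C_m\sum_c\tr\varphi(Y_c),\qquad\varphi(x)=\frac{|x|^{m+1}}{1+|x|}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $G(H)=Y$ reads $H=-Y+\sum_{i\ge2}(-1)^i\Pi(H^i)$. Iterating it gives $H=\sum_{l\ge1}H^{(l)}(Y)$. Here $H^{(l)}$ is a signed sum over plane trees with $l$ leaves and no unary vertex, and each internal vertex multiplies its inputs and applies $\Pi$. There are at most $6^l$ such trees, each with fewer than $l$ internal vertices. By H\"older's inequality the corresponding multilinear map satisfies
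\begin{equation}\label{eq:holder}
\|H^{(l)}(K_1,\dots,K_l)\|_p\le(12D)^l\prod_i\|K_i\|_{p_i},\qquad\sum_i1/p_i=1/p .
\end{equation}
Take $\eta=1/(300D^2)$. For $\|Y\|\le\eta$ the series converges and solves the equation, with $\|H(Y)\|_p\le2\|Y\|_p$ and
\[
\|H(Y)+Y\|_2\le C\|Y\|_4^2\le C\|Y\|_3^{3/2}.
\]
By convexity of $\Lambda$, this solution realizes the supremum. Hence $\frac{d}{dt}I(tY)=-\tau(YH(tY))$, which gives
\begin{equation}\label{eq:Il}
I^{(l)}(Y)=-\frac1l\,\tau\big(YH^{(l-1)}(Y)\big).
\end{equation}
The $Y_c$ commute and are independent under $\tau$, so this is a polynomial in their moments which does not involve $N$.

For the second part, let $\theta(x)$ be the point of $[-\eta/2D,\eta/2D]$ nearest to $x$, and put
\[
Y'=\sum_c\theta(Y_c)-(k-1)\theta(y),\qquad Y''=Y-Y',\qquad\hat H(Y)=H(Y').
\]
Then $\|Y'\|\le\eta$ and $\|Y'\|_p\le2D\|Y\|_p$, and $Y'=Y$ if $\|Y\|\le\eta/2D$. Since $|x-\theta(x)|\le C|x|^{3/2}$, we have $\|Y''\|_2\le C\|Y\|_3^{3/2}$. This proves \eqref{eq:Hhat}.

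Let $\rho=\sum_c\tr\varphi(Y_c)$. The function $\varphi$ is convex, so $\varphi(y)\le\rho$. Also $|\theta(x)|^{m+1}\le C\varphi(x)$, and $|x-\theta(x)|^i\le C\varphi(x)$ for $1\le i\le m$. Therefore
\[
\|Y'\|_{m+1}^{m+1}\le C\rho,\qquad\|Y''\|_i^i\le C\rho\quad(1\le i\le m).
\]
Now write
\[
\hat I(Y)-I_m(Y)=\big[I(Y')-I_m(Y')\big]-\tau(\hat HY'')-\big[I_m(Y'+Y'')-I_m(Y')\big].
\]
By \eqref{eq:holder} and \eqref{eq:Il}, the first term is bounded by $C\|Y'\|_{m+1}^{m+1}$. The second is bounded by $\|Y''\|_1$. The third is a finite sum of multilinear terms, each with some number $1\le i\le m$ of factors $Y''$. Estimating the factors $Y'$ in operator norm bounds such a term by $C\|Y''\|_i^i$.
\end{proof}

The first orders are $H^{(1)}=-Y$, $H^{(2)}=\Pi Y^2$ and $H^{(3)}=\Pi Y^3-2\Pi(Y\,\Pi Y^2)$. They give
\[
I^{(2)}=\tfrac12\tau Y^2,\qquad I^{(3)}=-\tfrac13\tau Y^3,\qquad I^{(4)}=\tfrac12\|\Pi Y^2\|_2^2-\tfrac14\tau Y^4 .
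\]
Let $\sigma_c=\tr(Y_c-y)^2$. We have $Y^2-\Pi Y^2=2\sum_{c<c'}(Y_c-y)(Y_{c'}-y)$, so $\|\Pi Y^2\|_2^2=\tau Y^4-4\sum_{c<c'}\sigma_c\sigma_{c'}$. Furthermore $\tau Y^l=\sum_c\tr Y_c^l-(k-1)y^l$ for $l=2,3$, and for $l=4$ there is an additional term $6\sum_{c<c'}\sigma_c\sigma_{c'}$. Hence
\begin{equation}\label{eq:I4}
I_4(Y)=\sum_c\tr u(Y_c)-(k-1)u(y)-\frac12\sum_{c<c'}\sigma_c\sigma_{c'},\qquad u(x)=\frac{x^2}2-\frac{x^3}3+\frac{x^4}4 .
\end{equation}

For the model \eqref{eq:model}, set $\epsilon=a\delta^2$ and $Y=\delta X$, with any $\delta>0$. Then \eqref{eq:I4} gives the exact identity
\begin{equation}\label{eq:landau}
S_\epsilon+I_4=h(y)+\delta^4\,\cU_a(\mu_X),\qquad h(y)=\frac{y^2}2+\frac{D-1}3y^3+D^2y^4\ge\frac{y^2}4,
\end{equation}
where
\[
\cU_a(\mu)=\sum_c\int\Big(\frac a2x^2+\frac\beta4x^4\Big)d\mu_c-\frac12\sum_{c<c'}\mathrm{Var}(\mu_c)\mathrm{Var}(\mu_{c'})-\Big(D^2+\frac{D-1}4\Big)\bar x^4 .
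\]
The mode $y$ stays massive at $\epsilon=0$, which forces $\bar x\to0$ as $\delta\to0$. For centered measures with second moments $q_c$,
\begin{equation}\label{eq:square}
\cU_a=\frac\beta4\sum_c\int(x^2-q_c)^2d\mu_c+\frac a2\sum_cq_c+\frac{\beta+1}4\sum_cq_c^2-\frac14\Big(\sum_cq_c\Big)^2 .
\end{equation}
The quadratic form in the $q_c$ is positive definite because $\beta>D-1$. So there is a unique centered minimizer. For $a\ge0$ each $\mu_c$ is the point mass at $0$. For $a<0$ each $\mu_c$ gives mass $1/2$ to each of the points $\pm\sqrt{-a/(\beta-D+1)}$. This vacuum has the residual symmetry $(U(N/2)\times U(N/2))^D$.

\section{Integrating out the tensor}\label{sec:int}

We now show that $e^{nI(Y)}d\PP_0$ induces Lebesgue measure on $\fh$, to the precision we need. Let $v$ be Lebesgue measure normalized by $\int e^{-n\|K\|_2^2/2}dv(K)=1$. For a large constant $C_0$ depending only on $D$, let
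\[
B=\{K\in\fh:\|K\|<C_0\delta_0\},\qquad B'=\{K\in B:|\tau K|<C_0\delta_0/N\}.
\]

\begin{lemma}\label{lem:comp}
For every Borel set $\cA\subset\fh$,
\begin{equation}\label{eq:up}
\EE_0\big[1_{\cA}(Y)\,e^{n\hat I(Y)}\big]\le2\exp\Big(CN^2\big(\delta_0+\sup_{\cA}\|\hat H\|_2\big)\Big)\,v\big(\hat H(\cA)+B\big).
\end{equation}
For every Borel set $\cX$ such that $\cX+B'\subset\{\|Y\|\le r\}$ with $r\le\eta$,
\begin{equation}\label{eq:low}
\EE_0\big[1_{\cX+B'}(Y)\,e^{nI(Y)}\big]\ge\tfrac12\,e^{-CN^2r}\,v(\cX).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Upper bound.} Under the Gaussian measure $e^{-n\|K\|_2^2/2}dv$, the traceless parts of the $K_c/\delta_0$ are traceless GUE matrices, whose norms tend to $2$. The trace $\tau K$ has variance $1/n$. So $B$ has Gaussian mass at least $1/2$ if $C_0\ge3D$.

Fix $Y$, and let $H=\hat H(Y)$ and $K\in B$. For $|t|\le1$ we have $\|(1+H+tK)^{-1}-1\|_1\le2(\|H\|_2+\|K\|)$. Taylor's formula and \eqref{eq:hess} give
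\[
\tfrac12\big[\Lambda(H+K)+\Lambda(H-K)\big]-\Lambda(H)\le\tfrac12\|K\|_2^2+C\delta_0^2\big(\|H\|_2+\delta_0\big).
\]
By the inequality between arithmetic and geometric means, and since $n\delta_0^2=N^2$,
\[
\tfrac12\big[L_{H+K}(Y)+L_{H-K}(Y)\big]\ge e^{n\hat I(Y)}\,e^{-n\|K\|_2^2/2}\,e^{-CN^2(\|H\|_2+\delta_0)} .
\]
Integrating over the symmetric set $B$ yields
\[
e^{n\hat I(Y)}\le2e^{CN^2(\|H\|_2+\delta_0)}\int_{\hat H(Y)+B}L_{H'}(Y)\,dv(H').
\]
For $Y\in\cA$ we enlarge the domain of integration to $\hat H(\cA)+B$. Taking expectations and using $\EE_0L_{H'}=1$ gives \eqref{eq:up}.

\emph{Lower bound.} We first check that, for $\|H\|\le1/4$,
\begin{equation}\label{eq:conc}
\PP_H\big(Y-G(H)\in B'\big)\ge\tfrac12 .
\end{equation}
For a unit vector $e\in\mathbb C^N$, the variable $\langle e,W_ce\rangle$ is a sum of $N^{D-1}$ independent exponential variables, each of mean at most $2N^{1-D}$. By Bernstein's inequality it deviates from its mean by more than $t\delta_0$ with probability at most $2e^{-c_0Nt^2}$, for fixed $t$ and large $N$. A union bound over a $\frac14$-net of the unit sphere, with at most $9^{2N}$ points, gives $\|W_c-\EE_HW_c\|\le C\delta_0$ with probability tending to one. The variance of $y$ is at most $4/n=4\delta_0^2/N^2$. So \eqref{eq:conc} holds for $C_0$ large enough.

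Let $\mathcal O=\{\|H\|\le2r\}$. If $\|Y\|\le r$, this convex set contains the point $H(Y)$ at which $L_H(Y)$ takes its maximum $e^{nI(Y)}$. The lower bound on the Hessian \eqref{eq:hess} then gives
\[
\int_{\mathcal O}L_H(Y)\,dv(H)\le(1+2r)^d\,e^{nI(Y)} .
\]
Multiplying by $1_{\cX+B'}(Y)$, taking expectations and using \eqref{eq:conc}, we find
\[
(1+2r)^d\,\EE_0\big[1_{\cX+B'}e^{nI}\big]\ge\int_{\mathcal O}\PP_H(Y\in\cX+B')\,dv(H)\ge\tfrac12\,v\{H\in\mathcal O:G(H)\in\cX\}.
\]
By Lemma~\ref{lem:rate}, $G$ maps the last set onto $\cX$. By \eqref{eq:hess}, its Jacobian is at most $(1-2r)^{-2d}$ in absolute value. Since $d\le DN^2$, \eqref{eq:low} follows.
\end{proof}

\section{The effective theory}\label{sec:eff}

\subsection{Volumes}

Let $v_0$ be Lebesgue measure on $\fh$ normalized by $\int e^{-N^2\|X\|_2^2/2}dv_0=1$. Then $v(\delta\cX)=(\delta/\delta_0)^dv_0(\cX)$. For tuples of measures, let $\dist$ be the largest of the $k$ quadratic Wasserstein distances. The Hoffman--Wielandt inequality gives $\dist(\mu_X,\mu_{X'})\le\|X-X'\|_2$. Define
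\[
\chi(\mu)=\sum_{c\le k}\Big(\iint\log|x-x'|\,d\mu_c(x)\,d\mu_c(x')+\frac34\Big).
\]
Let $\mu$ be a tuple with finite second moments and common mean $\bar x$. We use three facts.
\begin{itemize}
\item[(V1)] $\lim_{\zeta\to0}\limsup_NN^{-2}\log v_0\{\dist(\mu_X,\mu)<\zeta\}\le\chi(\mu)$.
\item[(V2)] Suppose the $\mu_c$ are supported in the interior of a compact interval $J'$, and let $\zeta>0$. Let $\cX$ be the set of $X$ with $\dist(\mu_X,\mu)<\zeta$, all spectra in $J'$, and $|\tau X-\bar x|\le\delta_0$. Then $\liminf_NN^{-2}\log v_0(\cX)\ge\chi(\mu)$.
\item[(V3)] $v_0\{\|X\|_2\le R\}\le(CR)^d$.
\end{itemize}
The last is the volume of a Euclidean ball. For a single Hermitian matrix with no condition on its trace, (V1) follows from the large deviation principle for the GUE \cite{BAG}, and (V2) is Voiculescu's formula for the free entropy of one variable \cite{Voi}. To pass to $\fh$, split each matrix into its trace and its traceless part. Changing the trace only translates the spectrum. So identifying the $k$ traces, or confining them to an interval of length $\delta_0$, changes these volumes by powers of $N$, at the price of an arbitrarily small change of $\zeta$ and $J'$.

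\subsection{The double scaling limit}

Fix $m\ge3$ and put
\[
\delta=N^{-(D-2)/m},\qquad X=Y/\delta,\qquad\text{so that } n\delta^m=N^2\text{ and }\delta_0\ll\delta\ll1 .
\]
We consider actions of the form
\begin{equation}\label{eq:class}
S=-I_m(Y)+h(y)+\delta^m\,\cU(\mu_X).
\end{equation}
Here $h$ is a polynomial which either vanishes identically, or satisfies $h(0)=0$ and $h(y)\ge c_0y^2$. The function $\cU$ is any real polynomial in the moments of the $\mu_c$ of weight at most $m$, where a moment of order $l$ has weight $l$. Thus $S$ is a polynomial in the cyclic melonic invariants, and its couplings tend to critical values as $N\to\infty$. Let $Q(\mu)=\sum_c\int|x|^md\mu_c$. We treat two cases.
\begin{itemize}
\item \emph{Stable case.} The integer $m$ is even, $J=\mathbb R$, and $\cU=bQ+\cP$ with $b\ge C_m+C_\cP+2$. Here $C_\cP$ is the sum of the absolute values of the coefficients of the monomials of weight $m$ in $\cP$.
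\item \emph{Restricted case.} The set $J$ is a compact interval with $0$ in its interior. The integrals defining $Z$ and $\PP$ are restricted to tensors for which every $X_c$ has its spectrum in $J$.
\end{itemize}
By \eqref{eq:landau}, the model \eqref{eq:model} with $\epsilon=a\delta^2$ is in the stable case, with $m=4$ and $b=\beta/4$, once $\beta$ exceeds a constant depending only on $D$. This fixes $\beta_0$.

Let $\cM$ be the set of $k$-tuples of probability measures on $J$ with $Q<\infty$ and a common mean. If $h\not\equiv0$, this mean is required to be zero.

\begin{theorem}\label{thm:eff}
In both cases $\cF=\chi-\cU$ attains its maximum $F$ on $\cM$, and
\[
\log Z=N^2\big(k\log(\delta/\delta_0)+F+o(1)\big).
\]
For every $\zeta>0$, the probability under $\PP$ that $\mu_X$ is at distance at least $\zeta$ from the set of maximizers is at most $e^{-c_0N^2}$, with $c_0$ depending on $\zeta$.
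\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $\mu\in\cM$ have compact supports in the interior of $J$. Take $\cX$ as in (V2), with $J'$ in the interior of $J$. Since $\delta_0/\delta\to0$, the following holds for $Y\in\delta\cX+B'$:
\begin{itemize}
\item the spectra of the $X_c$ lie in $J$, and $\|Y\|\le C\delta$;
\item $n|I-I_m|\le Cn\delta^{m+1}=o(N^2)$, by \eqref{eq:rem};
\item $\cU(\mu_X)\le\cU(\mu)+C\zeta+o(1)$;
\item $nh(y)=o(N^2)$, because $h\not\equiv0$ implies $\bar x=0$ and hence $y=o(\delta_0)$.
\end{itemize}
So $e^{-nS}\ge e^{nI}e^{-N^2(\cU(\mu)+C\zeta+o(1))}$ on this set. By \eqref{eq:low} and (V2), letting $\zeta\to0$,
\begin{equation}\label{eq:lb}
\liminf_NN^{-2}\log\big[(\delta_0/\delta)^dZ\big]\ge\cF(\mu).
\end{equation}
Any $\mu\in\cM$ with $\cF(\mu)>-\infty$ can be approximated by such tuples, with convergence of $\cF$. If $J=\mathbb R$, condition each $\mu_c$ on a large interval and translate it back to the original mean. If $J$ is compact, contract each $\mu_c$ slightly towards its mean. So \eqref{eq:lb} holds for all $\mu\in\cM$.

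\emph{A lower bound on the action.} By \eqref{eq:rem},
\begin{equation}\label{eq:E}
S+\hat I\ge\delta^m\cE_\delta(\mu_X),\qquad
\cE_\delta(\mu)=\frac{h(\delta\bar x)}{\delta^m}+\cU(\mu)-C_m\sum_c\int|x|^m\frac{\delta|x|}{1+\delta|x|}\,d\mu_c .
\end{equation}
On tuples of measures on $J$ with a common mean, $\cE_\delta$ has two properties.
\begin{itemize}
\item[(E1)] $\cE_\delta\ge Q-C$, uniformly in $\delta$.
\item[(E2)] If $\delta_i\to0$ and $\mu^i\to\mu$ with $Q(\mu^i)$ bounded, then $\liminf\cE_{\delta_i}(\mu^i)\ge\cU(\mu)$. The limit is $+\infty$ if $\mu\notin\cM$.
\end{itemize}
The last assertion of (E2) follows from $\delta^{-m}h(\delta\bar x)\ge c_0\delta^{2-m}\bar x^2$. The rest is immediate in the restricted case, so consider the stable case. By H\"older's inequality each monomial of weight $l\le m$ is bounded by $Q^{l/m}$, which gives (E1). In (E2) the moments of order less than $m$ converge. The moment $\int x^md\mu_c$ enters $\cU$ linearly, with a coefficient $b_c\ge C_m$. The functions $x^m\big(b_c-C_m\delta|x|/(1+\delta|x|)\big)$ are nonnegative and converge locally uniformly to $b_cx^m$, so (E2) follows from Fatou's lemma.

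The sets $\{Q\le R\}$ are compact for $\dist$, since $m>2$. On them $\chi$ is upper semicontinuous and $\cU$ is lower semicontinuous. Also $\cF\le C+C\log(1+Q)-Q$. Hence $\cF$ attains its maximum, and its supremum over the tuples at distance at least $\zeta$ from the maximizers is strictly smaller. We set $\cF=-\infty$ outside $\cM$.

\emph{Upper bound.} By \eqref{eq:E}, $e^{-nS}\le e^{n\hat I}e^{-N^2\cE_\delta}$. Consider first a shell $l\le Q(\mu_X)<l+1$. On it $\|\hat H\|_2\le\min(1,C\delta(l+1))$. By \eqref{eq:up}, (V3) and (E1), the shell contributes to $Z$ at most
\[
(\delta/\delta_0)^d\,\big(C(l+1)\big)^d\,e^{-N^2(l-C)} .
\]
So for a large integer $R$, the region $Q\ge R$ contributes at most $(\delta/\delta_0)^de^{-N^2R/2}$.

Next fix $\mu$ with $Q(\mu)\le R$, and let $\cA$ be the set of $Y$ with $Q(\mu_X)\le R$ and $\dist(\mu_X,\mu)<\zeta'$. On $\cA$ we have $\|Y\|_3\le C\delta$. By \eqref{eq:Hhat}, $\|\hat H\|_2\le C\delta$ and $\|\hat H+Y\|_2=o(\delta)$. Therefore
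\[
-\delta^{-1}\big(\hat H(\cA)+B\big)\subset\{X:\dist(\mu_X,\mu)<2\zeta'\}.
\]
Let $\zeta''>0$. By \eqref{eq:up}, (V1) and (E2), we can choose $\zeta'$ so that, for large $N$, the set $\cA$ contributes at most
\[
(\delta/\delta_0)^d\exp\big(N^2[\max(\cF(\mu),-1/\zeta'')+\zeta'']\big).
\]
Any closed subset $\mathcal K$ of $\{Q\le R\}$ is covered by finitely many such balls with centers in $\mathcal K$. Hence $\mathcal K$ contributes at most $(\delta/\delta_0)^d\exp(N^2[\sup_{\mathcal K}\cF+o(1)])$.

Taking $\mathcal K=\{Q\le R\}$ matches \eqref{eq:lb}, and $d=kN^2+O(1)$ gives the formula for $\log Z$. Taking for $\mathcal K$ the tuples at distance at least $\zeta$ from the maximizers gives the concentration.
\end{proof}

\section{The phases of the model and their geometry}\label{sec:phases}

\subsection{Fixed coupling}

Let $N$ be even, and let $A$ be the diagonal matrix with $N/2$ entries $+1$ and $N/2$ entries $-1$. We add a source to \eqref{eq:model}, and consider the action $S^j=S_\epsilon-j\sum_c\tr(AW_c)$.

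\begin{theorem}\label{thm:ssb}
Let $\epsilon$ and $j>0$ be fixed as $N\to\infty$.
\begin{enumerate}
\item If $\epsilon\ge0$, then with probability tending to one $\|W_c-1\|_2\le2(Dj)^{1/3}$ for all $c$.
\item For every $\gamma>0$ there is $\epsilon_0>0$ such that, if $-\epsilon_0<\epsilon<0$ and $0<j\le\epsilon^2$, then with probability tending to one
\[
\|W_c-1-wA\|_2\le\gamma w\quad\text{for all }c,\qquad w=\sqrt{|\epsilon|/(\beta-D+1)} .
\]
\end{enumerate}
\end{theorem}

Thus the order parameter $\tr(AW_c)$ vanishes as $j\to0$ when $\epsilon\ge0$. When $\epsilon$ is small and negative it stays close to $w$, however weak the source.

\begin{proof}
Since $N^2\log N=o(n)$, \eqref{eq:up} and (V3) give $\EE_0e^{n\hat I}\le e^{o(n)}$. Let $\|Y_*\|\le\eta/2$, and apply \eqref{eq:low} to $\cX=Y_*+B$, which has $v(\cX)\ge1/2$. On the ball $\|Y\|\le\eta$, both $S^j$ and $I$ are Lipschitz in operator norm, uniformly in $N$. So $Z\ge e^{-n(S^j+I)(Y_*)-o(n)}$, and for every Borel set $\cA$
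\begin{equation}\label{eq:crude}
\PP(Y\in\cA)\le\exp\Big(-n\big[\inf_\cA(S^j+\hat I)-(S^j+I)(Y_*)\big]+o(n)\Big).
\end{equation}
For $\epsilon\ge0$, equations \eqref{eq:rem} and \eqref{eq:landau} and the choice of $\beta_0$ give $S^j+\hat I\ge\sum_c(\|Y_c\|_4^4-j\|Y_c\|_4)$. Taking $Y_*=0$ in \eqref{eq:crude} proves the first claim.

For $\epsilon<0$, put $\delta=\sqrt{|\epsilon|}$, $a=-1$ and $X=Y/\delta$. Let $\mu^*$ be the minimizer of \eqref{eq:square}, with atoms at $\pm x_*$, where $x_*=w/\delta$. Take for $Y_*$ the element of $\fh$ whose marginals are all $wA$. Then $(S^j+I)(Y_*)\le\delta^4(\cU_a(\mu^*)+C\delta)$. The bound \eqref{eq:E} holds for any $\delta$, and since $j\le\delta^4$ it gives
\[
S^j+\hat I\ge\delta^4\Big(\cE_\delta(\mu_X)-\delta\sum_c\|X_c\|_2\Big).
\]
Fix $\zeta\in(0,1)$. By (E1), (E2) and the uniqueness of $\mu^*$, there is $c_0>0$ such that, for all small $\delta$, the bracket is at least $\cU_a(\mu^*)+c_0$ whenever $\dist(\mu_X,\mu^*)\ge\zeta$. By \eqref{eq:crude}, for small fixed $\delta$ we have $\dist(\mu_X,\mu^*)<\zeta$ with probability tending to one.

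Condition on such spectra. By the invariance of $S_\epsilon$, each $X_c$ has the uniform law on its unitary orbit, tilted by $e^{nj\delta\tr(AX_c)}$. Some point of the orbit is within $\zeta$ of $x_*A$ in $2$-norm. So $\tr(AX_c)\ge x_*-2\zeta$ on the image of an operator norm ball of $U(N)$ whose radius does not depend on $N$. Such a ball has Haar measure at least $e^{-CN^2}$, since $e^{CN^2}$ of its translates cover $U(N)$. Therefore the conditional probability that $\tr(AX_c)\le x_*-3\zeta$ is at most $e^{-nj\delta\zeta+CN^2}$. This tends to zero because $D\ge3$. Outside this event
\[
\|X_c-x_*A\|_2^2\le(x_*+\zeta)^2+x_*^2-2x_*(x_*-3\zeta)=8x_*\zeta+\zeta^2,
\]
and it remains to take $\zeta$ small.
\end{proof}

\subsection{Double scaling}

\begin{theorem}\label{thm:ds}
Consider the model \eqref{eq:model} with $\epsilon=aN^{-(D-2)/2}$, $a\in\mathbb R$, and let $a_c=-2(\beta-D+1)/\sqrt\beta$. For every color, the spectral measure of $N^{(D-2)/4}(W_c-1)$ converges in probability to a measure $\nu$, and
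\[
\log Z=N^2\Big(\frac{D(D-2)}4\log N+F(a)+o(1)\Big).
\]
\begin{enumerate}
\item For $a\ge a_c$, let $r\in(0,\beta^{-1/2}]$ be the unique solution of $a=1/r-3\beta r+(D-1)q$, where $q=r+\beta r^3$. Then
\[
\frac{d\nu}{dx}=\frac{\beta x^2+1/r-\beta r}{2\pi}\sqrt{(4r-x^2)_+},\qquad
\frac FD=\frac{\log r}2+\beta r^2+\frac38\beta^2r^4-\frac{D-1}4q^2 .
\]
\item For $a\le a_c$, let $q=-a/(\beta-D+1)$. Then
\[
\frac{d\nu}{dx}=\frac{\beta|x|}{2\pi}\sqrt{\big(4/\beta-(x^2-q)^2\big)_+},\qquad
\frac FD=\frac{a^2}{4(\beta-D+1)}+\frac38-\frac{\log\beta}4 .
\]
For $a<a_c$ the support consists of two intervals, each of mass $1/2$.
\end{enumerate}
The function $F$ is twice continuously differentiable, and $F'''$ jumps at $a_c$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:eff} we must maximize $\chi-\cU_a$ over centered tuples. We recall the solution of the quartic matrix model \cite{BIPZ,CMM,BI}. The functional
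\[
\iint\log|x-x'|\,d\nu\,d\nu-\int\Big(\frac t2x^2+\frac\beta4x^4\Big)d\nu
\]
has a unique maximizer $\nu_t$, which is even. Let $q(t)$ be its second moment. For $t\ge-2\sqrt\beta$ it is the first density above, with $t=1/r-3\beta r$ and $q(t)=r+\beta r^3$. For $t\le-2\sqrt\beta$ it is the second, with $q(t)=-t/\beta$. Differentiating gives $q'(t)=-r^2$ in the first range and $q'(t)=-1/\beta$ in the second. So $q$ is $C^1$ and $|q'|\le1/\beta$.

As in other double trace models \cite{DDSW}, the coupling between colors only renormalizes $t$. Indeed, on centered tuples $\cU_a$ is affine in each $\mu_c$ when the others are fixed. So any maximizer has $\mu_c=\nu_{t_c}$, with
\[
t_c=a-\sum_{c'\ne c}q(t_{c'}).
\]
The right-hand side is a contraction in the maximum norm, because $\beta>D-1$. The solution is therefore unique, hence symmetric, and it is given by $a=t+(D-1)q(t)$. This is an increasing bijection of $\mathbb R$ which sends $t=-2\sqrt\beta$ to $a_c$. The two densities follow.

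For $a\le a_c$, the variable $x^2-q$ has the semicircle law of variance $1/\beta$. The logarithmic integral of that law is $-\frac14-\frac12\log\beta$, and the logarithmic integral of the even measure $\nu$ is half of this. Together with \eqref{eq:square}, this gives the second formula for $F$.

For all $a$, the function $F$ is a maximum of affine functions of $a$, with a unique maximizer whose second moment is continuous. Hence $F'=-Dq/2$. The first formula has this derivative and agrees with the second at $a_c$, so it holds for $a\ge a_c$. Finally,
\[
F''=\frac D2\,\frac{r^2}{1-(D-1)r^2},
\]
where $r$ is to be replaced by $\beta^{-1/2}$ for $a\le a_c$. Since $dr/da$ has a nonzero limit as $a\downarrow a_c$, the third derivative jumps.
\end{proof}

The geometry of the two phases is read off from the standard graphical expansions of one-cut and two-cut matrix models.

\paragraph{The symmetric phase.} For large $t$ one has \cite{BIPZ}
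\[
t\,q(t)=\sum_{l\ge0}\frac{2\cdot3^l\,(2l)!}{l!\,(l+2)!}\Big(-\frac\beta{t^2}\Big)^l ,
\]
the generating function of rooted planar four-valent maps. The symmetric phase is its analytic continuation. Each color carries a planar surface, and the shift from $a$ to $t$ resums the insertions of surfaces of the other colors.

\paragraph{The broken phase.} Write $\nu=\frac12(\nu_++\nu_-)$, with $\nu_\pm$ supported near $\pm\sqrt q$. The entropy $\chi$ contains the cross term $\frac12\iint\log|x-x'|\,d\nu_+d\nu_-$. Its expansion in the fluctuations around $\pm\sqrt q$ consists of the vertices $\Tr M_+^l\Tr M_-^{l'}$ which create the nodal points in \cite{BG}; see also \cite{BDE}. So this is the phase of planar nodal surfaces. The vacuum is now real, and the filling fractions are determined. For this even potential the corrections to the Gaussian approximation cancel in $F$, but not in other observables. For example, the semicircle law of $x^2-q$ gives
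\[
\int|x|\,d\nu=\sqrt q\,\sum_{l\ge0}\binom{1/2}{2l}\frac1{l+1}\binom{2l}{l}(\beta q^2)^{-l},
\]
and this expansion around the broken vacuum converges precisely for $a\le a_c$.

\subsection{The quartic models}

Take $m=3$, so that $\delta=N^{-(D-2)/3}$, and let
\begin{equation}\label{eq:quartic}
S=-\frac{1-a\delta}2\sum_{c\le k}\tr Y_c^2+\frac\kappa2y^2 .
\end{equation}
The terms of degree at most three in \eqref{eq:I4} show that this is of the form \eqref{eq:class} for $\kappa\ge k-1$, with
\[
h(y)=\frac{\kappa-k+1}2y^2,\qquad\cU=\sum_c\int\Big(\frac a2x^2-\frac{x^3}3\Big)d\mu_c+\frac{k-1}3\bar x^3 .
\]
For $k=1$ and $\kappa=0$, rescaling $T$ turns \eqref{eq:quartic} into the model of \cite{BG}, with $g^2=(1-a\delta)/(2-a\delta)^2$. The double scaling variable $\alpha^{-1}=\sqrt{1-4g^2}\,N^{(D-2)/3}$ of that paper tends to $a/2$. For $k=\kappa=D$, it is the color symmetric quartic model with a double trace term. These actions have the unstable sign, so we restrict the integral to the well.

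\begin{corollary}\label{cor:quartic}
For $0<r\le4^{-1/3}$, define $a$, $x_0$ and $a_c$ by one of the following lines:
\begin{align*}
&k=1,\ \kappa=0:&&a=\sqrt{r^{-2}+8r},&&x_0=(a-1/r)/2,&&a_c^3=12\sqrt3,\\
&k=\kappa=D:&&a=1/r+2r^2,&&x_0=r^2,&&a_c^3=27/2 .
\end{align*}
This parametrizes $a\ge a_c$. Restrict the model \eqref{eq:quartic} to $J=[-2,(a_c+4^{1/3})/2]$. Then for each $c\le k$ the spectral measure of $X_c$ converges in probability to
\[
d\nu=\frac1{2\pi}\Big(\frac1r-x+x_0\Big)\sqrt{\big(4r-(x-x_0)^2\big)_+}\;dx .
\]
In the color symmetric case, in probability,
\begin{equation}\label{eq:tutte}
a\tr X_c^2\longrightarrow\sum_{l\ge0}\frac{2^{l+1}(3l)!}{l!\,(2l+2)!}\,a^{-3l}.
\end{equation}
\end{corollary}

\begin{proof}
In both cases $a=1/r+2x_0$. The measure $\nu$ is a probability measure with mean $x_0-r^2$. Put $\lambda=2r-x_0/r-x_0^2$. Its Stieltjes transform satisfies
\[
\lambda+az-z^2-2\int\frac{d\nu(x)}{z-x}=\Big(\frac1r-z+x_0\Big)\sqrt{(z-x_0)^2-4r},
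\]
where the square root behaves as $z$ at infinity. So the effective potential $\lambda z+az^2/2-z^3/3-2\int\log|z-x|\,d\nu$ is constant on the support, and is not smaller on the rest of $(-\infty,x_0+1/r]$.

As $r$ increases, $x_0+2\sqrt r$ increases and $x_0+1/r=(a+1/r)/2$ decreases. They meet at the right endpoint of $J$ when $r=4^{-1/3}$. Also $x_0-2\sqrt r>-2$. Hence $J$ contains the support and is contained in $(-\infty,x_0+1/r]$. By the Euler--Lagrange characterization \cite{ST}, $\nu$ is the unique equilibrium measure on $J$ of the potential $\lambda x+ax^2/2-x^3/3$. In the first case $\lambda=0$. In the second, $\nu$ is centered and $\lambda$ is the multiplier of that constraint. In both, $(\nu,\dots,\nu)$ is the unique maximizer of $\cF$, and Theorem~\ref{thm:eff} applies.

In the second case the second moment of $\nu$ is $q=r-r^4$. With $s=r^3$ we have $a^{-3}=s/(1+2s)^3$ and $aq=1+s-2s^2$. Lagrange inversion gives \eqref{eq:tutte}.
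\end{proof}

The first case is the planar cubic matrix model of \cite{BIPZ}. It identifies the critical value anticipated in \cite{BG} as $\alpha_c=2/a_c=2^{1/3}/\sqrt3$. In the second case, the coefficients in \eqref{eq:tutte} count rooted bridgeless planar trivalent maps with $2l$ vertices \cite{Tutte}. There $F'=-Dq/2$ and $dq/da=-r^2$, and $r$ has a square root singularity at $a_c$. So $F$ has the singularity $(a-a_c)^{5/2}$ of pure two-dimensional gravity.

Color symmetry is therefore no obstacle to a planar limit. What matters is which modes become massless. If the coefficient $1-a\delta$ in \eqref{eq:quartic} is replaced by a general coupling $\omega$, the quadratic part of $S+I$ is
\[
\tfrac12(1-\omega)\sum_c\sigma_c+\tfrac12(1+\kappa-k\omega)\,y^2 .
\]
For $\kappa=0$ and $k=D$, the single mode $y$ becomes massless first, and this is the critical point of the cherry trees. For $\kappa\ge k-1$, the traceless matrix modes become massless no later than $y$. The model of \cite{BG} is the borderline case $\kappa=k-1=0$.

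\subsection{Other planar phases}

\begin{corollary}\label{cor:univ}
Let $U$ be a real polynomial of even degree $m\ge4$ with positive leading coefficient, and let $\nu_U$ be the equilibrium measure of the matrix model $e^{-N\Tr U}$. For every $D\ge3$ there is a convergent color symmetric tensor model of rank $D$ with the following properties. Its action is a polynomial in the cyclic melonic invariants, and its couplings converge as $N\to\infty$. For every color, the spectral measure of $N^{(D-2)/m}(W_c-1)$ converges in probability to an affine image of $\nu_U$.
\end{corollary}

\begin{proof}
Let $x_U$ be the mean of $\nu_U$. In \eqref{eq:class} take $k=D$, $h(y)=y^2$ and $\cU=\sum_c\int U(x_U+\lambda x)\,d\mu_c$. The coefficient $b$ is proportional to $\lambda^m$, and $C_\cP=0$. So for large $\lambda$ we are in the stable case. The functional $\cF$ is a sum over the colors. Each term has a unique unconstrained maximizer, the image of $\nu_U$ under $x\mapsto(x-x_U)/\lambda$. This measure is centered, so it also gives the maximizer on $\cM$, and Theorem~\ref{thm:eff} applies.
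\end{proof}

In particular, every multi-cut phase and every multicritical spectral density of a stable polynomial one-matrix model occurs in the double scaling limit of a melonic tensor model with positive measure, in every rank $D\ge3$.

\end{document}
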